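# Global $L^p$-theory for fractional gradient PDE with VMO coefficients in rough domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove $L^p$ estimates on all of $\mathbb R^N$, across the boundary, for the fractional gradient of solutions to the Dirichlet problem with a $VMO$ coefficient matrix. They hold for every $1<p<\infty$ in $C^1$ and sufficiently Reifenberg flat domains, and in an explicit range in Lipschitz domains. For a class of matrices that includes all scalar coefficients, we obtain every $p$ in convex domains and the sharp range in Lipschitz domains.

## 1 Introduction

The Riesz fractional gradient $D^su=DI_{1-s}u$, $0<s<1$, goes back to Horváth. Shieh and Spector [25] made it the basis of a theory of elliptic equations, such as

$$\int_{\mathbb R^N}A(x)D^su\cdot D^sv=\int_{\mathbb R^N}G\cdot D^sv\qquad\text{for all }v\in C_c^\infty(\Omega).\tag{1.1}$$

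Here $N\ge2$, $\Omega\subset\mathbb R^N$ is open and bounded, and $A$ is a real measurable matrix, not necessarily symmetric, with

$$A(x)\xi\cdot\xi\ge\lambda|\xi|^2,\qquad|A(x)\xi|\le\Lambda|\xi|\qquad(0<\lambda\le\Lambda).\tag{1.2}$$

For $A\in VMO$, Schikorra, Shieh and Spector [23] proved that $G\in L^p$ implies $D^su\in L^p_{loc}(\Omega)$. When $s=1$ such estimates extend to the boundary. This is due to Di Fazio [13] in $C^{1,1}$ domains, Auscher and Qafsaoui [5] in $C^1$ domains, and Byun and Wang [9] in Reifenberg flat domains. In Lipschitz domains the sharp range of $p$ was found by Jerison and Kenig [18] for the Laplacian, and by Shen [24] for $VMO$ coefficients.

For $s<1$, higher integrability with measurable $A$ and $p$ near $2$ is proved in [3]. The boundary $L^p$ theory that we know of concerns other operators. Grubb [16] and Abels and Grubb [1] treat pseudodifferential operators in domains smoother than $C^1$. The papers [7, 8] treat integral operators with positive kernels, the second in Reifenberg flat domains. For the fractional Laplacian in Lipschitz domains, $L^2$-based regularity is proved in [6, 12], and Ma and Yang [19] recently obtained optimal global Sobolev estimates, with counterexamples. These classes do not contain (1.1). Its coefficients are discontinuous, and even for constant $A$ its kernel can change sign [14], in which case there is no maximum principle.

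Let $H^{s,p}_0(\Omega)$ consist of the functions in the Bessel potential space $H^{s,p}(\mathbb R^N)$ that vanish a.e. outside $\Omega$. We omit $p$ when $p=2$.

**Definition 1.1** *Put*
$$[A]_0:=\lim_{R\to0}\ \sup_{x,\ r\le R}\ \frac1{|B_r|}\int_{B_r(x)}|A-A_{B_r(x)}|,$$
*and write $A\in VMO$ if $[A]_0=0$. We call $\Omega$ $\delta$-flat if there is $r_0>0$ such that, for all $z\in\partial\Omega$ and $r\le r_0$, some unit vector $\nu$ satisfies*
$$B_r(z)\cap\{(x-z)\cdot\nu>\delta r\}\subset B_r(z)\cap\Omega\subset\{(x-z)\cdot\nu>-\delta r\}.$$

This $VMO$ class contains the one in [23]. Part of our result uses the condition

$$(N+2s)\,A(x)\xi\cdot\xi\ge\operatorname{tr}A(x)\,|\xi|^2\qquad\text{for all }x,\xi.\tag{1.3}$$

It holds for scalar $A$, and more generally when the largest and smallest eigenvalues of $A(x)+A(x)^T$ have ratio at most $1+2s/(N-1)$.

**Theorem 1.2** *Let $A\in VMO$ satisfy (1.2), let $1<p<\infty$, and assume one of the following.*

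*(a) $\Omega$ is $\delta$-flat, for a certain $\delta=\delta(N,s,p,\lambda,\Lambda)>0$. In particular, $\Omega$ may be any $C^1$ domain.*

*(b) $\Omega$ is Lipschitz and $\left|\frac1p-\frac12\right|<\frac1{2N}$.*

*(c) $\Omega$ is Lipschitz, (1.3) holds, and $\left|\frac1p-\frac12\right|<\frac1{2\min\{N,1+2s\}}+\varepsilon$, for a certain $\varepsilon=\varepsilon(\Omega,s,\lambda,\Lambda)>0$.*

*(d) $\Omega$ is convex and (1.3) holds.*

*Then for every $G\in L^p(\mathbb R^N;\mathbb R^N)$, equation (1.1) has exactly one solution $u\in H^{s,p}_0(\Omega)$, and*
$$\|D^su\|_{L^p(\mathbb R^N)}\le C\|G\|_{L^p(\mathbb R^N)},\qquad C=C(\Omega,A,s,p).\tag{1.4}$$
*It suffices that $[A]_0$ be small in terms of $\Omega,s,p,\lambda,\Lambda$.*

Thus the compact subset and the $L^2$ term in the estimate of [23] both disappear. The interior result itself is recovered in Remark 2.9. The range in (c) is the best possible:

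**Proposition 1.3** *If $\left|\frac1p-\frac12\right|>\frac1{2\min\{N,1+2s\}}$, the conclusion of Theorem 1.2 fails for $A=I$ in some bounded Lipschitz domain.*

In view of [19], we claim no novelty for $A=I$, and we prove Proposition 1.3 to make the sharpness self-contained. It also shows that (b) is sharp up to the endpoints when $N=2$ and $s\ge1/2$. We do not determine the optimal Lipschitz range without (1.3) in the other cases.

Our proof has two parts. First, a div-curl lemma in the manner of [11] gives compactness of commutators with the solution operator of $\Omega$ itself. (See [20] for a div-curl lemma for a different fractional gradient.) This carries the method of Iwaniec and Sbordone [17] over to domains and reduces the theorem to constant matrices. Second, as in [24], we reduce the constant case to decay of solutions at the boundary. To prove that decay without a maximum principle we use Savaré's translation method, brought to the fractional setting in [6], and a blow-up argument of the kind used in [21].

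An exterior datum $\varphi\in H^{s,p}(\mathbb R^N)$ is handled by subtracting it, and a right-hand side $\int gv$ by taking $G=D^sI_{2s}g$. For example, in a $C^1$ domain, with $1<t<N/s$ and $p=Nt/(N-st)$, one obtains
$$\|D^su\|_{L^p(\mathbb R^N)}\le C\big(\|g\|_{L^t(\Omega)}+\|D^s\varphi\|_{L^p(\mathbb R^N)}\big).$$

## 2 Estimates and proofs of the main results

We write $f_B$ for the mean of $f$ on $B$, and put $\langle f\rangle_{q,B}=((|f|^q)_B)^{1/q}$ and $\langle f\rangle_B=\langle f\rangle_{2,B}$. We denote by $\mathcal M$ the uncentered maximal operator, and set $\mathcal M_qf=(\mathcal M|f|^q)^{1/q}$. Our real-variable tool is the following case of [4, Theorem 3.1], which descends from [10, 24].

**Theorem 2.1 (Auscher, Martell)** *Let $2<p<q<\infty$, $0\le f\in L^2(\mathbb R^N)$ and $h\ge0$. Suppose that on each ball $B$ we have $f\le f_1+f_2$, where $f_1,f_2\ge0$ depend on $B$ and*
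$$\langle f_1\rangle_B\le h(x),\qquad\langle f_2\rangle_{q,B}\le C_1\big(\mathcal M_2f(x)+h(\bar x)\big)\qquad\text{for all }x,\bar x\in B.$$
*Then $\|f\|_p\le C(N,p,q,C_1)\|h\|_p$.*

All open sets below satisfy, for some $\theta>0$,
$$|B_r(z)\setminus\Omega|\ge\theta r^N\qquad\text{for all }z\notin\Omega,\ r>0.\tag{2.1}$$
This holds for bounded Lipschitz or $\frac14$-flat domains, for half-spaces, and for their intersections with balls.

Under (2.1), $C_c^\infty(\Omega)$ is dense in $H_0^{s,p}(\Omega)$. Indeed, quasi-every point is a Lebesgue point of $u\in H^{s,p}_0(\Omega)$ [2, Theorem 6.2.1]. So (2.1) forces its quasicontinuous representative to vanish quasi-everywhere off $\Omega$, and this characterizes the closure of $C_c^\infty(\Omega)$ [2, Theorem 10.1.1].

We recall that $\|D^su\|_p\approx\|(-\Delta)^{s/2}u\|_p$ and
$$D^su(x)=c\int(u(x)-u(y))\frac{x-y}{|x-y|^{N+s+1}}\,dy.$$
Hence, for bounded Lipschitz $b$,
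$$|D^s(bu)-bD^su|\le C_b\,J*|u|,\qquad J(y):=\min\{1,|y|\}\,|y|^{-N-s}\in L^1.\tag{2.2}$$
If $v$ vanishes off $B_r(z)$, then $|D^sv(y)|\le C\|v\|_1|y-z|^{-N-s}$ off $B_{2r}(z)$, and $\|v\|_2\le Cr^s\|D^sv\|_2$. It follows that $H_0^{s,p}(\Omega)$ decreases with $p$ for bounded $\Omega$, and that
$$\Big|\int G\cdot D^sv\Big|\le Cr^{N/2}\mathcal M_2G(x)\|D^sv\|_2\qquad(x\in B_r(z)).\tag{2.3}$$
Put $d(x)=\operatorname{dist}(x,\mathbb R^N\setminus\Omega)$. We record the standard Poincaré and Hardy inequalities.

**Proposition 2.2** *Let $u\in C_c^\infty(\mathbb R^N)$, $g=(-\Delta)^{s/2}u$ and $q=2N/(N+s)$. For each ball $B\ni x$ of radius $r$,*
$$\langle u-u_B\rangle_{1,B}\le Cr^s\mathcal Mg(x),\qquad\langle u-u_B\rangle_{q',B}\le Cr^s\mathcal M_qg(x).$$
*Moreover $\|u/d^s\|_{L^p(\Omega)}\le C\|D^su\|_p$ for all $u\in H_0^{s,p}(\Omega)$, $1<p<\infty$.*

**Proof.** Write $u=I_s(g1_{2B})+I_s(g1_{(2B)^c})$. The second term has gradient at most $Cr^{s-1}\mathcal Mg(x)$ on $B$. The first is estimated by Fubini's theorem, respectively by $I_s:L^q\to L^{q'}$.

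If $u\in C_c^\infty(\Omega)$, it vanishes on a fixed fraction of $B=B_{2d(x)}(x)$, so $|u_B|\le C\langle u-u_B\rangle_{1,B}$. Telescoping over smaller balls gives $|u|\le Cd^s\mathcal Mg$. The last assertion follows by density. ∎

Let $\Omega$ be bounded. For $G\in L^2$ define $P_AG=D^su$, where $u\in H^s_0(\Omega)$ is the Lax–Milgram solution of (1.1). Then $P_A^*=P_{A^T}$, and $P:=P_I$ is the orthogonal projection onto $X=D^sH_0^s(\Omega)$. We say that $P_A$ is bounded on $L^p$ if $\|P_AG\|_p\le C\|G\|_p$ on $L^2\cap L^p$.

Let $\mathcal K$ be the compact set of constant matrices satisfying (1.2). For $a,a'\in\mathcal K$ we have $P_{a'}=P_a+P_a(a-a')P_{a'}$. By a Neumann series, if $P_a$ is bounded on $L^q$, then so is $P_{a'}$, uniformly for $a'$ near $a$.

**Proposition 2.3** *Let $\mathcal K'\subset\mathcal K$ be compact, let $2<p<q<\infty$, and suppose $P_a$ is bounded on $L^q$ for every $a\in\mathcal K'$. There is $\delta_0>0$ such that $P_A$ is bounded on $L^p$ whenever $A$ takes values in $\mathcal K'$ and $[A]_0\le\delta_0$.*

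The proof rests on a commutator estimate that requires only (2.1) of the boundary.

**Proposition 2.4** *For scalar $b\in L^\infty$ and $a\in\mathcal K$, the commutator $[b,P_a]$ lies within distance $C[b]_0$ of the compact operators on $L^2$.*

**Proof.** Let $F\in X^\perp$ and $u\in C_c^\infty(\Omega)$. With $g,q$ as in Proposition 2.2, put $H=\mathcal M_qg+\mathcal M(D^su)$. Fix $0\le\phi\in C_c^\infty(B_1)$ with integral one. We claim that
$$\Big|\int r^{-N}\phi\Big(\frac{y-x}r\Big)F\cdot D^su\,dy\Big|\le C\,\mathcal M_qF(x)\,H(x).\tag{2.4}$$
By scaling, take $x=0$ and $r=1$. Let $c_0=u_{B_1}$ if $B_1\subset\Omega$, and $c_0=0$ otherwise. In the second case $|B_2\setminus\Omega|\ge\theta$. In both cases Proposition 2.2 and telescoping give
$$\langle u-c_0\rangle_{q',B_R}\le CR^sH(0)\qquad(R\ge1).$$
Choose $\eta\in C_c^\infty(B_3)$ equal to $1$ on $B_2$, and set $u_1=\eta(u-c_0)$ and $u_2=(1-\eta)(u-c_0)$. On $B_1$,
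$$|\nabla D^su_2|\le C\int_{|y|>2}|u-c_0||y|^{-N-s-1}\le CH(0).$$
Also $|\int\phi D^su_2|\le|\int\phi D^su|+|\int u_1D^s\phi|\le CH(0)$. So $|D^su_2|\le CH(0)$ on $B_1$, which controls the contribution of $u_2$.

Since $\phi u_1\in C_c^\infty(\Omega)$, we have $\int\phi F\cdot D^su_1=\int F\cdot W$, where $W=\phi D^su_1-D^s(\phi u_1)$. By (2.2), $\|W\|_{q'}\le CH(0)$, and $|W(y)|\le CH(0)|y|^{-N-s}$ for $|y|>6$. This proves (2.4).

As $q<2$, (2.4) places $F\cdot D^su$ in the Hardy space $\mathcal H^1$, with norm at most $C\|F\|_2\|D^su\|_2$. By $\mathcal H^1$–$BMO$ duality [15], $\|(I-P)bP\|\le C[b]_{BMO}$.

If $b$ is bounded and Lipschitz, then $D^s(bu)\in X$, so (2.2) gives $\|(I-P)bD^su\|_2\le C_b\|u\|_2$. By Rellich's theorem, $(I-P)bP$ is then compact. For general $b\in L^\infty$, the mollifications $b_\epsilon$ are bounded and Lipschitz, and $\limsup_{\epsilon\to0}[b-b_\epsilon]_{BMO}\le C[b]_0$ by [22]. Since $[b,P]=(I-P)bP-((I-P)bP)^*$, the assertion holds for $P$.

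Finally, $P_a=Z^{-1}P$ with the coercive operator $Z=PaP+I-P$. We conclude using $[b,a]=0$ and $[b,Z^{-1}]=-Z^{-1}[b,Z]Z^{-1}$. ∎

**Proof of Proposition 2.3.** By compactness and interpolation, the $P_a$ with $a\in\mathcal K'$ have norm at most $C_0$ on $L^t$ for $2\le t\le q$. Choose finitely many Lipschitz functions $\psi_j\ge0$ with $\sum\psi_j^2=1$ on $\mathcal K'$, each supported within distance $\epsilon$ of some $a_j\in\mathcal K'$, and with overlap at most $n_0(N)$. Put $b_j=\psi_j(A)$, so that $[b_j]_0\le C_\epsilon[A]_0$.

Let $G\in L^2\cap L^p$ and $U=P_AG$. Then $U=P_{a_j}(G+(a_j-A)U)$ for each $j$. Multiplying by $b_j^2$ and summing gives
$$U=\sum b_j^2P_{a_j}G+E_1U+E_2U,$$
$$E_1=\sum b_jP_{a_j}b_j(a_j-A),\qquad E_2=\sum b_j[b_j,P_{a_j}](a_j-A).$$
By bounded overlap, $E_1$ has norm at most $n_0C_0\epsilon$ on $L^2$ and $L^p$. Fix $\epsilon$ so that this is $1/4$. Then $E_2$ is bounded on $L^q$ independently of $A$, and on $L^2$ it lies within $C[A]_0$ of the compact operators.

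Let $\Pi_n$ replace a function by its means on the dyadic cubes of side $2^{-n}$ in $[-n,n]^N$, and by zero elsewhere. These operators are contractions on every $L^t$, map $L^2$ into $L^p$, and tend strongly to $I$ on $L^2$. Hence $\limsup_n\|(I-\Pi_n)E_2\|_{2\to2}\le C[A]_0$. By interpolation, for small $\delta_0$ and large $n$, the operator $(I-\Pi_n)E_2$ has norm at most $1/4$ on both $L^2$ and $L^p$. The Neumann series for $E_1+(I-\Pi_n)E_2$ converges in both spaces, so
$$\|U\|_p\le2\Big\|\sum b_j^2P_{a_j}G+\Pi_nE_2U\Big\|_p\le C(\|G\|_p+\|U\|_2).$$
The decay of $U$ away from $\Omega$ gives $\|U\|_{p'}\le C\|U\|_2$. Thus $\lambda\|U\|_2^2\le\int G\cdot U\le C\|G\|_p\|U\|_2$, which removes the last term. ∎

We now fix $a\in\mathcal K$. Let $L$ be the operator with symbol $\ell(\xi)=(2\pi)^{2s}|\xi|^{2s-2}a\xi\cdot\xi$. Its bilinear form is symmetric, and by [14, Theorem 1.2] it equals
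$$\mathcal E(u,v):=\int aD^su\cdot D^sv=\frac12\iint(u(x)-u(y))(v(x)-v(y))k(x-y)\,dx\,dy,$$
$$k(y)=c_{N,s}\frac{(N+2s)\,ay\cdot y-|y|^2\operatorname{tr}a}{|y|^{N+2s+2}},\qquad c_{N,s}>0.$$
So (1.3) says precisely that $k\ge0$. Define
$$T(w;z,r)=\sup_{R\ge r}\,(r/R)^s\langle w\rangle_{B_R(z)}.$$

We call $w\in H^s_{loc}(\mathbb R^N)$ a *null solution in $B_r(z)$* if $T(w;z,r)<\infty$, $w=0$ off $\Omega$, and $Lw=0$ in $\Omega\cap B_r(z)$ in distributions. By density, the double integral $\mathcal E(w,v)$ then vanishes for all $v\in H^s_0(\Omega\cap B_r(z))$.

For any $w\in H^s_{loc}$ with finite $T$ and any $\eta\in C_c^\infty$, whatever the sign of $k$,
$$\mathcal E(\eta w,\eta w)-\mathcal E(w,\eta^2w)=\frac12\iint w(x)w(y)(\eta(x)-\eta(y))^2k(x-y)\le C_\eta T(w;0,1)^2.\tag{2.5}$$
In particular, a null solution in $B_1$ satisfies
$$\|\eta w\|_{H^s}\le C_\eta T(w;0,1)\qquad(\eta\in C_c^\infty(B_1)),\tag{2.6}$$
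uniformly in $\Omega$ and $a$.

**Proposition 2.5** *Let $\Omega$ be bounded, $\alpha<s$ and $\beta>0$. Suppose that for all $z\in\partial\Omega$ and $0<t\le r\le r_0$, every null solution in $B_r(z)$ satisfies*
$$\langle w\rangle_{B_t(z)}\le C(t/r)^\alpha\,T(w;z,r),\tag{2.7}$$
$$\int_{B_{r/2}(z)\cap\{d<t\}}w^2\le C(t/r)^{2s+\beta}r^N\,T(w;z,r)^2.\tag{2.8}$$
*Then $P_a$ is bounded on $L^p$ for $2<p<2+\beta/(s-\alpha)$.*

**Proof.** Decompose $\Omega$ into dyadic Whitney cubes $Q$, with $\operatorname{diam}Q\le\operatorname{dist}(Q,\Omega^c)\le4\operatorname{diam}Q$. Define the sublinear operator
$$Sw=\sum_Q(\operatorname{diam}Q)^{-s}\langle w\rangle_Q1_Q.$$
For $w\in H_0^s(\Omega)$, Hardy's inequality gives $\|Sw\|_2\le C\|D^sw\|_2$. If $d(z)\le4r$ and $R\ge r$, the cubes meeting $B_R(z)$ have diameter at most $5R$. Therefore
$$T(w;z,r)\le Cr^s\mathcal M_2(Sw)(x)\qquad(x\in B_r(z),\ d(z)\le4r).\tag{2.9}$$
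Let $G\in L^2\cap L^p$ and $D^su=P_aG$.

*Step 1: $\|Su\|_p\le C\|G\|_p$.* Fix $p<q<2+\beta/(s-\alpha)$. We verify the hypotheses of Theorem 2.1 for $f=Su$ and $h=C\mathcal M_2G$. Let $B$ have radius $\rho$.

If $\operatorname{dist}(B,\partial\Omega)\ge\rho$, every Whitney cube meeting $B$ has diameter at least $\rho/5$. Then $\sup_Bf\le C\inf_B\mathcal M_2f$, and we take $f_1=0$, $f_2=f$.

Otherwise $B\subset B_{r/16}(z)$ with $z\in\partial\Omega$ and $r=48\rho$. If $r>r_0$, then $\Omega\subset B_{Cr}(z)$, and (2.3) gives $\|f\|_2\le Cr^{N/2}\inf_B\mathcal M_2G$. We take $f_1=f$, $f_2=0$.

If $r\le r_0$, let $v\in H_0^s(\Omega\cap B_r(z))$ solve the equation in $\Omega\cap B_r(z)$. Then $w=u-v$ is a null solution in $B_r(z)$, and we take $f_1=Sv$, $f_2=Sw$. By (2.3),
$$\|Sv\|_2+r^{-s}\|v\|_2\le Cr^{N/2}\inf_B\mathcal M_2G.$$
Together with (2.9), this gives
$$\tau:=r^{-s}T(w;z,r)\le C\big(\inf_B\mathcal M_2f+\inf_B\mathcal M_2G\big).$$
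Consider the Whitney cubes of diameter $t$ that meet $B$, so $t\le r/16$. They lie in $B_{r/8}(z)\cap\{d<6t\}$. By (2.8), the integral of $(Sw)^2$ over their union is at most $C(t/r)^\beta r^N\tau^2$. Each of them also lies in some $B_{6t}(z')$ with $z'\in\partial\Omega\cap B_{r/2}(z)$. By (2.7) in $B_{r/2}(z')$, we have $Sw\le C(t/r)^{\alpha-s}\tau$ on it. Summing over the dyadic values of $t$,
$$\int_B(Sw)^q\le Cr^N\tau^q\sum_t(t/r)^{\beta-(s-\alpha)(q-2)}\le Cr^N\tau^q.$$
This completes Step 1.

*Step 2.* Let $\mathcal R$ be the multiplier $\xi\otimes\xi/(a\xi\cdot\xi)$, which is bounded on $L^p$, and put $W=D^su-\mathcal RG\in L^2$. We show that the mean oscillation of $W$ on any ball $B_r(x)$ is at most $CH$, where
$$H=\big(\mathcal M_2(Su)+\mathcal M_2G+\mathcal M(\mathcal RG)\big)(x).$$
The sharp function theorem [15] and Step 1 then finish the proof.

Translate and rescale so that $x=0$ and $\max\{r,d(0)/4\}=1$. By (2.9), $T(u;0,1)\le CH$. Let $\eta\in C_c^\infty(B_3)$ equal $1$ on $B_2$.

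Suppose $r=1$. Testing the equation with $\eta^2u$ and using (2.5), (2.3) and (2.2), we obtain $\|D^s(\eta u)\|_2\le CH$. On $B_1$ we also have $|\nabla D^s((1-\eta)u)|\le C\int_{|y|>2}|u||y|^{-N-s-1}\le CH$. These give the claim.

Suppose $r<1$, so that $B_4\subset\Omega$. Take $\phi\in C_c^\infty(B_1;\mathbb R^N)$ with $\int\phi=0$ and $\|\phi\|_1\le1$, and define $\psi\in H^s$ by
$$\hat\psi=-i(2\pi)^{-s}|\xi|^{1-s}\frac{\xi\cdot\hat\phi}{a\xi\cdot\xi}.$$
Then $D^s\psi=\mathcal R\phi$ and $\mathcal E(u,\psi)=\int D^su\cdot\phi$. The function $\psi$ is the convolution of $\phi$ with a kernel that is homogeneous of degree $s-N$ and smooth off the origin. Since $\int\phi=0$, the function $\Psi=(1-\eta)\psi$ satisfies $|\nabla^j\Psi|\le C_j(1+|y|)^{s-N-1-j}$. In particular $\Psi\in L^1$, and the integral formulas for $L$ and $D^s$ give
$$|L\Psi|\le C(1+|y|)^{-N-2s},\qquad|D^s\Psi|\le C(1+|y|)^{-N-s}.$$
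Testing the equation with $\eta\psi=\psi-\Psi$ yields
$$\Big|\int W\cdot\phi\Big|=\Big|\int uL\Psi-\int G\cdot D^s\Psi\Big|\le CH.$$
So the essential oscillation of $W$ on $B_1$ is at most $CH$. ∎

It remains to verify (2.7) and (2.8). For positive kernels, estimates like the next one are in [6, 12].

**Proposition 2.6** *If $\Omega$ is a bounded Lipschitz domain or a half-space, then (2.8) holds with $\beta=1$, and hence (2.7) holds with $\alpha=s-(N-1)/2$. For a half-space all radii are allowed.*

**Proof.** Normalize so that $z=0$, $r=1$, $T(w;0,1)=1$, and $\Omega\cap B_1=\{x_N>\gamma(x')\}\cap B_1$. Take $\eta\in C_c^\infty(B_{3/5})$ equal to $1$ on $B_{1/2}$, and $\zeta\in C_c^\infty(B_1)$ equal to $1$ on $B_{3/4}$. In $\Omega$, the function $v=\eta w$ satisfies
$$Lv=g:=\eta\,\big(k*((1-\zeta)w)\big)+[L,\eta](\zeta w).$$
The first term has compact support and is bounded in $C^1$. For the second, note that
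$$|\ell(\xi)-\ell(\xi')|\le C(1+|\xi-\xi'|)^2(1+|\xi'|)^{2s-1}.$$
By Young's inequality on the Fourier side, $[L,\eta]$ maps $H^s$ to $H^{1-s}$. With (2.6) we get $\|v\|_{H^s}+\|g\|_{H^{1-s}}\le C$.

For $0<t<1/4$, the translate $v_t=v(\cdot-te_N)$ belongs to $H^s_0(\Omega)$. Since $\mathcal E$ is symmetric and translation invariant,
$$\mathcal E(v-v_t,v-v_t)=2\mathcal E(v,v-v_t)\le2\|g\|_{H^{1-s}}\|v-v_t\|_{H^{s-1}}\le Ct.$$
Therefore
$$\|v-2v_t+v_{2t}\|_2^2\le Ct^{2s}\|D^s(v-v_t)\|_2^2\le Ct^{2s+1}.$$
On $B_{1/2}\cap\{x_N-\gamma(x')<t\}$ the function on the left equals $w$. As $x_N-\gamma(x')\le Cd(x)$ on $B_{1/2}$, (2.8) follows for small $t$. For other $t$ it is trivial. ∎

**Proposition 2.7** *There is $\kappa=\kappa(N)>0$ with the following property. For each $0<\alpha<s$ there is $\delta=\delta(N,s,\alpha,\lambda,\Lambda)>0$ such that (2.7), and (2.8) with $\beta=\kappa-2(s-\alpha)$, hold in every $\delta$-flat domain.*

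**Proof.** *Step 1: a Liouville theorem.* Let $\Omega=\{x_N>0\}$, and let $w$ be a null solution in every ball. Say that $w$ has growth $\gamma$ if $\langle w\rangle_{B_R}\le CR^\gamma$ for $R\ge1$. We claim that growth $\gamma<s$ forces $w=0$.

If $w$ depends only on $x_N$, Proposition 2.6 gives $\int_0^tw^2\le Ct^{2s+1}R^{2\gamma-2s}$, and we let $R\to\infty$. In general, rescaling (2.6) shows that for $h_N=0$ the null solution $w(\cdot+h)-w$ has growth $\gamma-s$. All iterated tangential differences of some order $j$ thus have growth below $-N/2$, and so vanish. Those of order $j-1$ then depend only on $x_N$, and vanish too. Descending in $j$ gives $w=0$.

*Step 2: one scale.* We claim that there is an integer $n\ge2$, independent of $a\in\mathcal K$ and $\Omega$, with the following property. Suppose the inclusions of Definition 1.1 hold with $z=0$, $r=n$, $\delta=n^{-2}$. Suppose $w$ is a null solution in $B_n$ with
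$$\langle w\rangle_{B_R}\le R^\alpha\quad(1\le R\le n),\qquad\langle w\rangle_{B_R}\le R^s\quad(R\ge1).$$
Then $\langle w\rangle_{B_R}\le R^\alpha$ also for $\frac12\le R\le1$.

Otherwise there are counterexamples $w_n$, with $\|w_n\|_{L^2(B_1)}\ge c>0$. Along a subsequence the matrices and normals converge. By (2.6) we may also assume that $w_n\to w$ weakly in $H^s_{loc}$ and strongly in $L^2_{loc}$. The bound $R^s$ makes the tails $\int_{|y|>R}|w_n||y|^{-N-2s}$ uniformly small, so the equation passes to the limit. Then $w$ is a nonzero null solution for a half-space with growth $\alpha$, contradicting Step 1.

*Step 3.* Take $\delta=n^{-2}$, and normalize $z=0$, $r=1$, $T(w;0,1)=1$. With $K=n^{N/2+\alpha}$ we have $\langle w\rangle_{B_R}\le KR^\alpha$ for $1/n\le R\le1$. If this holds for $t\le R\le1$, where $t\le1/n$, then Step 2 applied to $w(t\,\cdot)/(Kt^\alpha)$ extends it to $t/2\le R\le1$. Induction gives (2.7).

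Since $\delta\le1/4$, the set $\partial\Omega$ is porous with an absolute constant at scales below $r_0$. So for $t\le1/16$, the set $B_{1/2}\cap\{0<d<t\}$ is covered by $Ct^{\kappa-N}$ balls $B_{2t}(z')$ with $z'\in\partial\Omega\cap B_{3/4}$, where $\kappa=\kappa(N)>0$. Applying (2.7) in each $B_{1/4}(z')$ and summing gives (2.8). ∎

For the last estimate we put $\alpha_0=\max\{0,s-(N-1)/2\}$. This is positive only when $N=2$ and $s>1/2$.

**Proposition 2.8** *Suppose $a$ satisfies (1.3). If $\Omega$ is convex, (2.7) holds for every $\alpha<s$. If $\Omega$ is Lipschitz, it holds for some $\alpha\in(\alpha_0,s)$.*

**Proof.** The numerator of $k$ is now a nonnegative quadratic form with positive trace, so $k>0$ a.e. The heat kernel of $L$ is a probability density, positive near the origin. Its time integral, the fundamental solution $\Gamma$, is therefore positive. It is also even, smooth off the origin, and homogeneous of degree $2s-N$. Fix $\chi\in C_c^\infty(B_{1/4};[0,1])$ equal to $1$ near $0$. Then
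$$L(\chi\Gamma)=\delta_{\{0\}}-\omega,\qquad|\omega(y)|\le C(1+|y|)^{-N-2s},\tag{2.10}$$
because $\omega=L((1-\chi)\Gamma)$ is bounded and equals $k*(\chi\Gamma)$ off $B_{1/4}$. Normalize $z=0$, $r=1$, $T(w;0,1)=1$.

*Step 1: boundedness.* Let $j(t)=\sqrt{t^2+\epsilon^2}-\epsilon$ and $0\le\phi\in C_c^\infty(B_1)$. By convexity and $j'(0)=0$,
$$\mathcal E(j(w),\phi)\le\mathcal E(w,j'(w)\phi)=0.$$
Letting $\epsilon\to0$ gives $\int|w|L\phi\le0$. Take $\phi=(\chi\Gamma)*\psi$ with $0\le\psi\in C_c^\infty(B_{3/4})$. By (2.10), $\int|w|\psi\le C\|\psi\|_1$, so $|w|\le C$ on $B_{3/4}$.

*Step 2: comparison.* Suppose $0\le h\in H^s_{loc}$ is continuous and homogeneous of degree $\alpha\in(0,s)$. Suppose also that in $\Omega\cap B_1$ it is smooth and satisfies
$$h\ge c|x|^\alpha,\qquad Lh\ge c|x|^{\alpha-2s}.\tag{2.11}$$
Take $\eta\in C_c^\infty(B_{3/4})$ equal to $1$ on $B_{1/2}$. Then $|L(\eta w)|\le C$ in $\Omega\cap B_{1/4}$. For large $K$, the function $f=\pm\eta w-Kh$ satisfies $Lf\le0$ in this set and $f\le0$ outside it. Hence $\mathcal E(f_+,f_+)\le\mathcal E(f,f_+)\le0$, and $f_+=0$. This gives (2.7), so it remains to construct $h$.

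On functions of one coordinate $t$, the operator $L$ is a positive multiple of $(-\partial_t^2)^s$. We use two classical facts. For $t>0$, this operator maps $t_+^\gamma$ to a positive multiple of $t^{\gamma-2s}$ if $0<\gamma<s$. It does the same to $|t|^\gamma$ if $0<\gamma<2s-1$.

*Step 3: convex domains.* We may assume $\Omega\subset\{x_N>0\}$. For $\max\{0,s-\frac12\}<\alpha<s$ and large $K$, the function $h=|x|^\alpha+K(x_N)_+^\alpha$ has the required properties.

*Step 4: Lipschitz domains.* Let $\Sigma=\{-te_N:t\ge0\}$. We first find a continuous function $\Phi$, homogeneous of degree $\alpha_0$, which off $\Sigma$ is smooth, positive, and satisfies $L\Phi=0$. If $\alpha_0=0$, take $\Phi=1$. Otherwise $N=2$, $s>1/2$, and we set
$$\Phi(x)=\int_0^\infty\big(\Gamma(te_2)-\Gamma(x+te_2)\big)\,t^{1/2-s}\,dt.$$
The integral converges absolutely, and only positivity needs proof. Clearly $\Phi(e_2)>0$. In terms of the analytically continued Beta function,
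$$\Phi(-e_2)=-\Gamma(e_2)\big[\mathrm B(2s-1,\tfrac32-s)+\mathrm B(2s-1,\tfrac12-s)\big]=0,$$
since $\mathrm B(x,y+1)=\frac y{x+y}\mathrm B(x,y)$. So $\Phi\ge0$ on the axis $\{x_1=0\}$.

For $s-\frac12<\gamma<2s-1$ and large $K$, the function $Z=|x|^\gamma+K|x_1|^\gamma$ satisfies $LZ>0$ off that axis. Thus $\Phi+\epsilon Z$, which tends to $+\infty$ at infinity, attains its minimum on the axis. Hence $\Phi\ge0$. A zero off $\Sigma$ would give $L\Phi<0$ there, so $\Phi>0$ off $\Sigma$.

After a rotation, $\Omega\cap B_1$ misses a closed circular cone $\mathcal C$ with axis $\Sigma$. Finitely many cones serve for all $z\in\partial\Omega$. Let $0\le\vartheta\le1$ be homogeneous of degree zero and smooth off the origin. Choose it so that, on the unit sphere, it vanishes near $\Sigma$ and equals $1$ near the closure of $\mathcal C^c$. For unit vectors $x$ in that closure,
$$L(\vartheta\Phi)(x)=\int(1-\vartheta(y))\Phi(y)k(x-y)\,dy\ge c>0.$$
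By continuity in $\epsilon$ and homogeneity, $h=|x|^\epsilon\vartheta\Phi\in H^1_{loc}$ satisfies (2.11) with $\alpha=\alpha_0+\epsilon$ for small $\epsilon>0$. ∎

We can now assemble these estimates.

**Proof of Theorem 1.2.** The case $p=2$ is the Lax–Milgram theorem. Let $p>2$. We check in each case that Proposition 2.5 makes $P_a$ bounded on $L^q$, for one $q>p$ and all $a$ in a compact set containing the values of $A$.

- In case (a), use Proposition 2.7 with $\alpha$ so close to $s$ that $\kappa/(s-\alpha)>p$.
- In case (b), Proposition 2.6 gives every $2<q<2N/(N-1)$.
- In case (c), let $\mathcal K'$ consist of the $a\in\mathcal K$ satisfying (1.3). Propositions 2.6 and 2.8 give, for each $a\in\mathcal K'$, an exponent $q_a>p_*:=2+1/(s-\alpha_0)$. Boundedness persists near $a$, so by compactness and interpolation a single $q>p_*$ works for all of $\mathcal K'$. This determines $\varepsilon$, since $\frac12-\frac1{p_*}=\frac1{2\min\{N,1+2s\}}$.
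- In case (d), Propositions 2.6 and 2.8 give every $2<q<\infty$ for $a\in\mathcal K'$.

By Proposition 2.3, $P_A$ is bounded on $L^p$. The hypotheses are invariant under $A\mapsto A^T$, and also under $p\mapsto p'$ if we take the same $\delta$ for both exponents. By duality, $P_A$ and $P_{A^T}$ are bounded on $L^p$ and $L^{p'}$ throughout the stated ranges.

For $G\in L^2\cap L^p$, the energy solution lies in $H_0^{s,p}(\Omega)$. This is clear for $p<2$. For $p>2$ we have $u=I_sg$ with $g\in L^2\cap L^p$, so $u\in L^p+L^\infty$, and $u$ has bounded support. Approximating $G$ and using Hardy's inequality gives existence and (1.4) for all $G\in L^p$.

Finally, let $u\in H_0^{s,p}(\Omega)$ solve (1.1) with $G=0$. Given $F\in L^{p'}$, let $v\in H_0^{s,p'}(\Omega)$ solve the problem with matrix $A^T$ and datum $F$. By density, each of $u,v$ is a test function for the other, so $\int F\cdot D^su=\int AD^su\cdot D^sv=0$. Hence $u=0$. ∎

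**Remark 2.9** Case (a) implies the interior regularity of [23]. Let $u\in H^s(\mathbb R^N)$ solve (1.1) in an arbitrary $\Omega$, with $p>2$. For a ball $B\subset\subset\Omega$ and $\eta,v\in C_c^\infty(B)$,
$$\int AD^s(\eta u)\cdot D^sv=\int(\eta G+A[D^s,\eta]u)\cdot D^sv+\int(G-AD^su)\cdot[D^s,\eta]v.$$
Suppose $u\in H^{s,t}_{loc}(\Omega)$, where $2\le t<t_1\le p$ and $1/t-1/t_1<s/N$. By (2.2) and Sobolev's inequality, the right side equals $\int G_1\cdot D^sv$ with $G_1\in L^{t_1}$. Theorem 1.2 in $B$ gives $\eta u\in H^{s,t_1}$, and finitely many steps reach $p$.

**Proof of Proposition 1.3.** Here $L=(-\Delta)^s$. By the duality argument above, it suffices to treat $p>p_*$. Put $m=\max\{N-1-2s,0\}$, so that $p_*=(N-m)/(s-\alpha_0)$. Choose $\alpha>\alpha_0$ close to $\alpha_0$, with $p(s-\alpha)>N-m$.

Let $E\subset B_1\cap\{x_N=0\}$ be a compact Ahlfors regular set of dimension $m$, with its regular measure $\mu$. (Take a Cantor set, or the origin if $m=0$.) Write $\rho(x)=\operatorname{dist}(x,E)$, $\sigma(x)=\operatorname{dist}((x',0),E)$, and $\Sigma=\{y-te_N:y\in E,\ t\ge0\}$. We construct $f$, smooth off $\Sigma$, such that in $B_4\setminus\Sigma$, for some $K$,
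$$Lf\le0,\quad f\le C\rho^\alpha,\quad f\ge c\rho^\alpha\ \text{ if }x_N>0,\quad f<0\ \text{ if }x_N\le-K\sigma.\tag{2.12}$$
It has the form $f=h-\epsilon V$, where $h,V\ge0$, $Lh\le-c\rho^{\alpha-2s}$ and $|LV|\le C\rho^{\alpha-2s}$. We first choose $\epsilon$ small and then $K$ large.

If $\alpha_0>0$, take $V=|x|^\alpha$ and $h=j(\Phi)$, where $j(t)=t^{\alpha/\alpha_0}$. For $|x|=1$ off $\Sigma$,
$$Lh(x)=-\int\big[j(\Phi(y))-j(\Phi(x))-j'(\Phi(x))(\Phi(y)-\Phi(x))\big]k(x-y)\,dy\le-c.$$
Indeed, the bracket is nonnegative, and it is bounded below on a fixed ball where $\Phi\ge1+\max_{\partial B_1}\Phi$. Since $\Phi$ vanishes exactly on $\Sigma$, (2.12) follows by homogeneity.

If $\alpha_0=0$, then $m+1=N-2s$. In $B_4$ we have $\int|x-y|^{-m-\tau}d\mu(y)\approx\rho^{-\tau}$ for each $\tau>0$. Let $\Theta$ be this integral for $\tau=1/2$. As $0<m+\frac12<N-2s$, we have $L\Theta\approx\rho^{-1/2-2s}$. Take $h=\Theta^{-2\alpha}\approx\rho^\alpha$, with $\alpha(2m+1)<s$ so that its tail is integrable. By convexity,
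$$Lh\le-2\alpha\Theta^{-2\alpha-1}L\Theta\le-c\rho^{\alpha-2s}.$$
Next take
$$V(x)=\int_E\int_0^\infty t^\alpha\,\chi\Big(\frac{x-y+te_N}t\Big)\Gamma(x-y+te_N)\,dt\,d\mu(y),$$
which vanishes for $x_N\ge0$. By (2.10), off $\Sigma$,
$$|LV|\le C\int_E\int_0^\infty\frac{t^{\alpha+2s}\,dt\,d\mu(y)}{(t+|x-y|)^{N+2s}}\le C\rho^{\alpha-2s}.$$
If $x_N\le-K\sigma$, the measure $d\mu\,dt$ on $\Sigma$ gives $B_r(x)$ mass at least $cr^{N-2s}$ for $4\sigma\le r\le|x_N|/2$. Hence $V\ge c\rho^\alpha\log(cK)$ there, and (2.12) follows.

Now let $\Omega=\{|x'|<5,\ -2K\sigma(x)<x_N<5\}$, a Lipschitz domain. Let $u\in H_0^s(\Omega)$ solve $Lu=1$ in $\Omega$, where it is smooth and positive. This is (1.1) with $G=D^sI_{2s}g\in L^2\cap L^\infty$, for any $g\in C_c^\infty$ equal to $1$ on $\Omega$.

Take $\zeta\in C_c^\infty(B_3;[0,1])$ equal to $1$ on $B_2$. By (2.12), the function $F=\zeta f_+$, set to zero on $\Sigma$, is continuous, and $\{F>0\}\setminus B_{3/2}$ is relatively compact in $\Omega$. So $F\le C_1u$ off $B_{3/2}$ for large $C_1$. If the upper semicontinuous function $F-C_1u$ had a positive maximum, it would be at a point $x_0\in\Omega\cap B_{3/2}$ with $f(x_0)>0$. There
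$$C_1\le LF(x_0)\le Lf_+(x_0)+C\le Lf(x_0)+C\le C,$$
which is false for large $C_1$.

Thus $u\ge c\rho^\alpha$ on $B_2\cap\{x_N>0\}$. Since $d\le\rho$, we get $u/d^s\ge c\rho^{\alpha-s}$ there. Moreover $|\{\rho<t,\ x_N>0\}|\ge ct^{N-m}$ for $t<1$, so $u/d^s\notin L^p$. By Hardy's inequality, $u\notin H_0^{s,p}(\Omega)$. Any solution in that space would equal $u$, so there is none. ∎
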